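# Exact Criteria for Behavioral Metrics via Functor Lifting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldan, Bonchi, Kerstan and König obtain behavioral distances by lifting a set functor to pseudometric spaces. They show that the Kantorovich and Wasserstein liftings agree in several examples, and they give three conditions which together ensure that distance zero means behavioral equivalence. We replace examples and sufficient conditions by exact criteria.

For the distribution functor we determine all well-behaved evaluation functions for which the two liftings agree, without any regularity assumption. They form three explicit families, and agreement can be tested on spaces with four points. If distinct Dirac distributions have distinct values, then up to scaling only the classical Kantorovich distance and the Lévy-Prokhorov distance remain.

For an arbitrary lifting we show that preservation of metrics alone makes the final coalgebra a metric space. This condition is also necessary in the presence of metric labels, and for finitary discounted systems with infinitely many behaviors.

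## 1 Introduction

A behavioral metric records how far two states of a system are from being equivalent. In the framework of Baldan, Bonchi, Kerstan and König [BBKK14, BBKK18], a system is a coalgebra for a functor $F$, and the distance is the least fixed point of an equation built from a lifting of $F$ to pseudometric spaces. An evaluation function for $F$ gives two liftings. The Kantorovich lifting maximizes over price functions, and the Wasserstein lifting minimizes over couplings. Their equality is called Kantorovich-Rubinstein duality, and it is the argument of [BBKK14] for regarding a distance as canonical.

So far duality has been studied case by case. For probability distributions it holds for the expected value. Wild, Schröder, Nora, König and Forster [WSN+25] proved that it also holds for the Lévy-Prokhorov distance and fails for the $p$-Wasserstein distances with $p>1$. We answer the following questions.

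- *Which evaluation functions on distributions satisfy duality?* We give the complete list (Theorem 3.3). Besides truncated expectations, it contains a family which includes the Lévy-Prokhorov and total variation distances, and a family of discontinuous exceptions.
- *How many canonical distances on distributions are there?* Exactly two extend the underlying distance on Dirac distributions: the Kantorovich and the Lévy-Prokhorov distance (Corollary 3.4).
- *When does distance zero mean behavioral equivalence?* The concluding theorem of [BBKK14] (also [BBKK18, Theorem 6.10]) assumes preservation of metrics, preservation of isometries, and convergence of the final chain. The first assumption suffices (Theorem 4.1), and in two general situations it is necessary (Theorem 4.3).

Most of the work goes into showing that the list is complete. The classification concerns the distribution functor with bounded distances, and we do not characterize duality for arbitrary functors. The results on final coalgebras are not tied to a particular functor. All proofs are given in Appendix P.

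## 2 Preliminaries, Notation & Evaluation Functions

Pseudometrics take values in $[0,\top]$, where $\top\in(0,\infty]$ is fixed. The category $\mathbf{PMet}$ consists of pseudometric spaces and nonexpansive maps.

**Definition 2.1 (Lifting).** A *lifting* of $F\colon\mathbf{Set}\to\mathbf{Set}$ is a functor $\overline F$ on $\mathbf{PMet}$ of the form $\overline F(X,d)=(FX,d^F)$, $\overline Ff=Ff$. It *preserves metrics* if $d^F$ is a metric whenever $d$ is a metric on a nonempty set.

Let $\mathcal D$ be the functor of finitely supported probability distributions. For $\mathcal D$ we take $\top=1$, as in [BBKK14]; any other finite $\top$ reduces to this by scaling. A *random variable* is a measurable function with finitely many real values on the unit interval with Lebesgue measure. For $\mu\in\mathcal DX$ and $f\colon X\to\mathbb R$ we write $f_\mu$ for a random variable with law $\mathcal Df(\mu)$.

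An *evaluation function* is a map $ev\colon\mathcal D[0,1]\to[0,1]$. We write $ev(Z)$ for its value on the law of $Z$. For $\mathcal D$, the conditions of [BBKK14] read as follows.

**Definition 2.2 (Well-Behaved Evaluation Function).** The function $ev$ is *well-behaved* if, for all $[0,1]$-valued $Y,Z$:

1. $Y\le Z$ implies $ev(Y)\le ev(Z)$;
2. $|ev(Y)-ev(Z)|\le ev(|Y-Z|)$;
3. $ev(Z)=0$ iff $Z=0$ almost surely.

**Definition 2.3 (Kantorovich & Wasserstein Pseudometric).** For a pseudometric space $(X,d)$ and $\mu,\nu\in\mathcal DX$ let
$$d^{\uparrow}(\mu,\nu)=\sup_f|ev(f_\mu)-ev(f_\nu)|,\qquad d^{\downarrow}(\mu,\nu)=\inf_\pi ev(d_\pi).$$
Here $f\colon X\to[0,1]$ ranges over nonexpansive maps, and $\pi$ over distributions on $X\times X$ with marginals $\mu,\nu$. *Duality holds on $(X,d)$* if $d^\uparrow=d^\downarrow$.

For well-behaved $ev$, both constructions are liftings that preserve isometries, and $d^\uparrow\le d^\downarrow$ [BBKK14].

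## 3 Evaluation Functions with Kantorovich-Rubinstein Duality

For an integer $N\ge1$ and $\eta>0$ we use the step function
$$H(x)=H_{N,\eta}(x)=\frac1N\sum_{i=0}^{N-1}[x>i\eta]\qquad(x\in\mathbb R),$$
where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise.

**Definition 3.1 (Three Families).**

- For $0<t\le1$ let $L_t(Z)=\mathbb E\min(Z/t,1)$.
- For $0\le\alpha\le\eta$ with $(N-1)\eta<1$ and $\alpha+(N-1)\eta\le1$ let
$$S_{N,\eta,\alpha}(Z)=\inf\{s\ge0\mid \mathbb E\,H(Z-\alpha s)\le s\}.$$
- For $0<\eta\le1$ let $J_\eta(Z)=\frac12\Pr(Z>0)+\frac12\Pr(Z\ge\eta)$.

**Example 3.2.** The function $L_1$ is the expectation. The function $S_{1,1,1}(Z)=\inf\{s\mid\Pr(Z>s)\le s\}$ is the Ky Fan functional, whose Wasserstein pseudometric is the Lévy-Prokhorov distance [Str65]. From $S_{1,1,0}(Z)=\Pr(Z>0)$ we obtain total variation, and $S_{N,1/N,0}(Z)=\mathbb E\lceil NZ\rceil/N$ rounds distances upwards. For $N\ge2$ and $\alpha>0$ we get continuous evaluation functions that combine both mechanisms, for instance
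$$S_{2,\frac12,\frac12}(Z)=\inf\Big\{s\;\Big|\;\tfrac12\Pr\big(Z>\tfrac s2\big)+\tfrac12\Pr\big(Z>\tfrac{1+s}2\big)\le s\Big\}.$$

There are no further examples.

**Theorem 3.3 (Classification).** *The functions of Definition 3.1 are well-behaved. For every well-behaved evaluation function $ev$ for $\mathcal D$ the following are equivalent:*

1. *Duality holds on all pseudometric spaces.*
2. *Duality holds on all pseudometric spaces with at most four points.*
3. *$ev=M\rho$, where $0<M\le1$ and $\rho$ is one of $L_t$, $S_{N,\eta,\alpha}$, $J_\eta$.*

The proof of $2\Rightarrow3$ rests on two kinds of four-point spaces. The first lets us split a random variable into rare pieces without losing value. The second imposes a functional equation on the value of a rare piece, whose solutions are linear or staircases. A Legendre transform then determines how rare pieces interact with small constants, which accounts for the parameter $\alpha$. One further space is needed to settle the values at jump points.

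The Wasserstein distance of two Dirac distributions $\delta_x,\delta_y$ is $ev(\delta_{d(x,y)})$. It is natural to ask that this be $d(x,y)$, or a discounted version of it. Even a weaker requirement leaves only two candidates.

**Corollary 3.4.** *Let $ev$ be well-behaved and let $r\mapsto ev(\delta_r)$ be injective. Then duality holds on all spaces iff $ev$ is a positive multiple of the expectation or of the Ky Fan functional.*

In particular, duality fails for every proper convex combination of these two functions.

## 4 Final Coalgebra & Behavioral Equivalence

We return to arbitrary $\top$ and an arbitrary lifting $\overline F$ of a functor $F$ with final coalgebra $\kappa\colon\Omega\to F\Omega$. Let $d_\theta$ be the least pseudometric with $d_\theta=d_\theta^F\circ(\kappa\times\kappa)$. Then $(\Omega,d_\theta)$ carries the final $\overline F$-coalgebra, and the behavioral distance of two states of a coalgebra is the $d_\theta$-distance of their images in $\Omega$ [BBKK14]. Thus distance zero coincides with behavioral equivalence on all coalgebras iff $d_\theta$ is a metric.

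**Theorem 4.1.** *If $\overline F$ preserves metrics, then $d_\theta$ is a metric.*

This covers liftings that do not preserve isometries, such as those which first replace $d$ by its induced length pseudometric (truncated at $\top$).

For the converse, the final coalgebra has to be rich enough to reveal a defect of the lifting. Labels can provide this, and so can discounting.

**Definition 4.2 (Discounting).** A lifting is *discounting* if there is $c<1$ such that
$$d^F(Ff(s),Fg(s))\le c\cdot\sup_{y\in Y}d(f(y),g(y))$$
for all spaces $(X,d)$, all maps $f,g\colon Y\to X$ and all $s\in FY$.

**Theorem 4.3 (Necessity).**

1. *Suppose that $B\times F$ has a final coalgebra for every set $B$. Then $\overline F$ preserves metrics iff, for every metric space $B$, the final coalgebra of the lifting $B\times\overline F$ (with the maximum distance on the product) is a metric space.*
2. *Suppose that $\top<\infty$, that $F$ is finitary with $\Omega$ infinite, and that $\overline F$ is discounting and preserves isometries. Then $d_\theta$ is a metric iff $\overline F$ preserves metrics.*

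The assumption on $\Omega$ in the second part cannot be omitted. The final $\mathcal D$-coalgebra is a singleton, so it is a metric space even for the lifting that makes all distances zero.

## 5 Related and Future Work

The duality problem for functor liftings was posed in [BBKK14]. The work closest to Theorem 3.3 is that of Wild et al. [WSN+25], who prove duality for the Lévy-Prokhorov distance and the convex powerset functor and refute it for $p$-Wasserstein distances. The cases $L_1$ and $S_{1,1,1}$ of the implication $3\Rightarrow1$ are therefore known, and $L_t$ and total variation are immediate from the classical theorem. Our argument for $S_{N,\eta,\alpha}$ extends the Lévy-Prokhorov case, with integer transport potentials in place of the sets in Strassen's theorem [Str65]. We are not aware of an earlier classification, or of an earlier occurrence of $S_{N,\eta,\alpha}$ with $N\ge2$ and $\alpha>0$. The Lévy-Prokhorov lifting was studied as a source of behavioral distances by Desharnais and Sokolova [DS25].

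The situation changes if the Kantorovich side may use other, possibly many, evaluation functions. Then every Wasserstein lifting has a Kantorovich presentation [WS22, GHN+23]. Humeau, Petrişan and Rot [HPR25] construct explicit presentations of this kind for functors built from standard ones by products and coproducts. Theorem 3.3 says exactly when, for $\mathcal D$, the original evaluation function is enough.

Theorem 4.1 rests on the standard fact that a final coalgebra has no proper quotients [Rut00]. That the assumption on the final chain is redundant also follows from a result of Adámek and Koubek [AK95], which we do not use. Our contribution here is the removal of isometry preservation, together with the converses.

The classification for $\top=\infty$ remains open, as does a structural criterion for duality that applies to all functors.

## P Proofs

### P.1 Evaluation Functions with Kantorovich-Rubinstein Duality

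The implication $1\Rightarrow2$ of Theorem 3.3 is trivial. We prove $3\Rightarrow1$ first and then $2\Rightarrow3$.

#### The three families satisfy duality

Monotonicity and subadditivity together imply Condition 2 of Definition 2.2. Both $L_t$ and $J_\eta$ are expectations of monotone subadditive functions that vanish only at $0$, so they are well-behaved.

For $S=S_{N,\eta,\alpha}$, call $s$ *admissible* for $Z$ if $\mathbb EH(Z-\alpha s)\le s$. The admissible numbers form an upward closed set containing $1$. Since $H$ is monotone and subadditive on $\mathbb R$, so is $S$. If $Z\ge0$ is not almost surely $0$, then small $s$ are not admissible. Hence $S$ is well-behaved.

For duality we may take $M=1$. Since both liftings preserve isometries, we may take $X$ finite. For $L_t$, apply the classical duality [Vil09] to the pseudometric $\min(d/t,1)$ and multiply the price function by $t$.

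For the other families we use linear programming duality and total unimodularity [Sch86] in the following form. For a cost $c\colon X\times X\to\{0,\dots,N\}$ there are maps $\varphi,\psi$ from the supports of $\mu,\nu$ to $\{0,\dots,N\}$ with
$$\varphi(x)-\psi(y)\le c(x,y),\qquad \mathbb E_\mu\varphi-\mathbb E_\nu\psi=\min_\pi\mathbb E_\pi c.$$
To obtain this range, shift an integral dual optimum so that $\min\psi=0$, then replace $\varphi$ by $\max(\varphi,0)$ and $\psi$ by $\min(\psi,N)$.

*The family $S$.* Let $0\le s<d^\downarrow(\mu,\nu)$ and $c=N\cdot H(d-\alpha s)$. Every coupling has $\mathbb E_\pi c>Ns$. With $s_0=\mathbb E_\nu\psi/N$ we get $s_0+s<\mathbb E_\mu\varphi/N\le1$. Define the nonexpansive map
$$f(z)=\min\Big(1,\ \alpha s_0+\min_{y\in\operatorname{supp}\nu}\big(\eta\psi(y)+d(z,y)\big)\Big).$$
On the support of $\nu$ we have $H(f-\alpha s_0)\le\psi/N$, so $S(f_\nu)\le s_0$. For $x$ in the support of $\mu$ we claim that
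$$f(x)>\alpha(s_0+s)+\eta(\varphi(x)-1).$$
The right-hand side is less than $1$ by the conditions on the parameters. It remains to see that $d(x,y)-\alpha s>\eta(l-1)$ for $l=\varphi(x)-\psi(y)$. For $l\ge1$ this follows from $c(x,y)\ge l$, and for $l\le0$ from $\alpha s<\eta$.

Thus $H(f-\alpha(s_0+s))\ge\varphi/N$ on the support of $\mu$. So $s_0+s$ is not admissible for $f_\mu$, and $S(f_\mu)-S(f_\nu)\ge s$.

*The family $J$.* The cost $c=[d>0]+[d\ge\eta]$ is a pseudometric. The map $\chi(z)=\min(2,\min_y(\psi(y)+c(z,y)))$ is nonexpansive for $c$, and $\mathbb E_\mu\chi-\mathbb E_\nu\chi\ge2d^\downarrow(\mu,\nu)$. Put $X_i=\chi^{-1}(i)$ and
$$f(z)=\tfrac12\big(\min(\eta,d(z,X_0))+\eta-\min(\eta,d(z,X_2))\big),$$
where $d(z,\emptyset)=\infty$. This map is nonexpansive for $d$. It is $0$ on $X_0$, equals $\eta$ on $X_2$, and lies strictly between these values on $X_1$. Hence $J_\eta(f_\mu)-J_\eta(f_\nu)\ge d^\downarrow(\mu,\nu)$. ∎

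#### Consequences of duality on four points

From now on $ev$ is well-behaved and satisfies duality on spaces with at most four points. Put $M=ev(\delta_1)$ and, for any random variable $Z$,
$$\rho(Z)=ev\big(\min(\max(Z,0),1)\big)/M.$$
Then $\rho$ depends only on the law of $Z$, is monotone and subadditive, and has values in $[0,1]$. Write $W(\mu,\nu)=\inf_\pi\rho(d_\pi)$. We may allow distances above $1$, since truncating them changes neither $W$ nor the nonexpansive maps into $[0,1]$.

A nonnegative $2\times2$ matrix $(r_{ij})$ in which each entry is at most the sum of the other three defines, by shortest paths, a pseudometric on $\{x_0,x_1,y_0,y_1\}$ with $d(x_i,y_j)=r_{ij}$.

For $r,c,b\ge0$ and an event $E$ of probability $q$ we write
$$\iota(r)=\rho(r),\qquad R(c,b,q)=\rho(c+b1_E),$$
and we set $R(c,b,q)=\iota(c+b)$ for $q>1$. Subadditivity gives $\iota(r)\ge r/2$ on $[0,1]$, as well as
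$$\begin{aligned}R(c+c',b,q+q')&\le R(c,b,q)+R(c',b,q'),\\ R(c+c',b+b',q)&\le R(c,b,q)+R(c',b',q),\end{aligned}\tag{1}$$
$$\rho(Z)\ge\iota(w)-\rho(w-Z).\tag{2}$$

**Lemma P.1 (Splitting).** *Let $c,a\ge0$, $\varepsilon\in[0,1]$ and $\tau>0$.*

1. *There are $u\ge0$ and $b\in[0,a]$ with $R(c,a,1-\varepsilon)+R(u,b,\varepsilon)\le\iota(c+u+b)+\tau$.*
2. *If $X$ has at most four points and $\mu,\nu$ have at most two support points each, then $W(\mu,\nu)=\sup_f(\rho(f_\mu)-\rho(f_\nu))$, without absolute values.*
3. *For every $k\ge1$ there are $u_1,\dots,u_k\ge0$ and $b\in[0,a]$ with*
$$R(c,a,1-\varepsilon)+\sum_{i=1}^kR(u_i,b,\varepsilon/k)\le\iota\Big(c+\sum_iu_i+b\Big)+\tau.$$
4. *$\rho(Z)\le\Pr(Z>0)$ for all $Z$.*

*Proof.* Let $\delta,q,q'\ge0$ have sum $1$. On $\{0,1\}^2$ take the distance $c|i-i'|+a|j-j'|$ and the distributions
$$\mu(1,1)=\delta+q,\quad\mu(1,0)=q',\qquad\nu(0,1)=q,\quad\nu(0,0)=\delta+q'.$$
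Every coupling changes the second coordinate with probability at least $\delta$, so $W\ge R(c,a,\delta)$.

Suppose that $\rho(f_\mu)-\rho(f_\nu)\ge W-\tau$. Then there are $u\ge0$ and $b\in[0,a]$ with
$$R(c,a,\delta)+R(u,b,q)\le R(c+u,b,\delta+q)+\tau.\tag{3}$$
Indeed, $f(1,j)\le f(0,j)+c$. If $f(0,1)\ge f(0,0)$, take $u=f(0,0)$ and $b=f(0,1)-u$. Otherwise $f_\mu$ is stochastically dominated by $c+f_\nu$, so $W\le\iota(c)+\tau$ and $u=b=0$ works. If instead $\rho(f_\nu)-\rho(f_\mu)\ge W-\tau$, the isometry $(i,j)\mapsto(1-i,1-j)$ gives (3) with $q'$ in place of $q$. By duality one of the two cases occurs.

*Part 1.* For $q=q'$ the two cases give the same conclusion. Start from $(c,a,1-\varepsilon)$ and apply (3) repeatedly to its own right-hand side, using $q=q'=\varepsilon2^{-i}$ and error $\tau2^{-i-1}$ in step $i$. We obtain $a\ge b_1\ge b_2\ge\cdots$ and $u_i\ge0$ such that, for all $m$,
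$$R(c,a,1-\varepsilon)+\sum_{i\le m}R(u_i,b_i,\varepsilon2^{-i})\le\iota\Big(c+\sum_{i\le m}u_i+b_m\Big)+\tau/2.$$
The series converges, so its $m$-th term is at most $\tau/2$ for some $m$. This term also bounds $R(0,b_m,\varepsilon2^{-m})$. By (1), $u=\sum_{i\le m}u_i$ and $b=b_m$ are as required.

*Part 2.* Taking $w=c+u+b$ in Part 1, we find for every $Z\ge0$ with at most two values some $w\ge0$ with
$$\rho(Z)+\rho(w-Z)\le\iota(w)+\tau.\tag{4}$$
Apply (4) to $f_\nu$ and (2) to $f_\mu$. This gives
$$\rho(f_\nu)-\rho(f_\mu)\le\rho((w-f)_\mu)-\rho((w-f)_\nu)+\tau,$$
and the truncation of $w-f$ to $[0,1]$ is nonexpansive.

*Part 3.* By Part 2, inequality (3) is available for every $q\le1-\delta$. Apply it $k$ times with $q=\varepsilon/k$ and error $\tau/k$, and let $b$ be the last and smallest of the $b_i$.

*Part 4.* Use Part 3 with $c=0$ and $\varepsilon=k/l$. Put $w=\sum_i u_i+b$ and $\Sigma=\sum_iR(u_i,b,1/l)$. Any $l$ cyclically consecutive indices modulo $k$ include all indices, so by (1) the corresponding $l$ terms add up to at least $\iota(w)$. Summing over the $k$ starting points gives $l\Sigma\ge k\iota(w)$. Thus $R(0,a,1-\varepsilon)\le(1-\varepsilon)\iota(w)+\tau$. So $R(0,a,q)\le q$ for rational $q$, and by monotonicity for all $q$. ∎

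**Lemma P.2 (Second Test Space).** *Let $0<a\le b\le v$, $0<\delta\le\frac12$ and $\tau>0$. Let $Z_\delta=v-a1_E-b1_{E'}$ for disjoint events $E,E'$ of probability $\delta$. Then there are $u\ge0$, $u',p'\in[0,1]$ and $p,v'\in[0,v]$ with*
$$p\ge a-(v-v'),\qquad p+p'\ge b-(v-v'),$$
$$\rho(Z_\delta)+R(u,p,2\delta)+R(u',p',\delta)\le\iota(v'+u+u')+\tau.\tag{5}$$

*Proof.* Take $r_{00}=r_{01}=v$, $r_{10}=v-a$ and $r_{11}=v-b$. Let $\mu$ live on $x_0,x_1$ with $\mu(x_1)=2\delta$, and $\nu$ on $y_0,y_1$ with $\nu(y_1)=\delta$. For every coupling, $d_\pi$ stochastically dominates $Z_\delta$. By Lemma P.1(2) there is $f$ with $\rho(f_\mu)-\rho(f_\nu)\ge\rho(Z_\delta)-\tau/2$.

Put $u'=\min(f(y_0),f(y_1))$, $p'=f(y_1)-u'$ and $z=\min(v-a,\,p'+v-b)$. Then $\rho(f_\nu)\ge R(u',p',\delta)$. Moreover $f(x_0)\le u'+v$ and $f(x_1)\le u'+z$, so $\rho(f_\mu)\le R(u'+z,v-z,1-2\delta)$. Lemma P.1(1) yields $u\ge0$ and $p\le v-z$ with
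$$\rho(f_\mu)+R(u,p,2\delta)\le\iota(u'+z+u+p)+\tau/2.$$
Take $v'=z+p$. ∎

Note that (5) forces $u<1$ whenever $\rho(Z_\delta)>\tau$. So all parameters stay bounded in the limits taken below.

**Lemma P.3 (Functional Equation).** *Let $g\colon[0,\infty)\to[0,\infty)$ be nondecreasing, subadditive and left-continuous, with $g(0)=0$. Let $T>0$. Suppose that for all $0<a<b\le T$ there are $p\ge a$ and $p'\ge0$ with*
$$p+p'\ge b,\qquad 2g(p)+g(p')\le g(a)+g(b).$$
*Then on $[0,T]$ the function $g$ is linear, or it is a staircase $\gamma\lceil x/\eta\rceil$ with $\gamma>0$ and $0<\eta\le T$.*

*Proof.* Since $g(b)\le g(p)+g(p')$, the hypothesis forces $g(p)=g(a)$ and $g(p)+g(p')=g(b)$. Call $a\in(0,T)$ a *corner* if $g>g(a)$ on $(a,T]$. For a corner we must have $p=a$, hence
$$g(a+x)=g(a)+g(x)\qquad(0\le x\le T-a).$$
Let $\eta$ be the infimum of the corners, or $T$ if there are none.

For a corner $a$ and $x\le T$ we have $\lfloor x/a\rfloor g(a)\le g(x)\le\lceil x/a\rceil g(a)$. So $g$ is linear if $\eta=0$.

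Let $\eta>0$ and $0<x\le\eta$. By left-continuity there is a largest $e\le T$ with $g(e)=g(x)$. It is a corner or equals $T$, and $[x,e)$ contains no corner. Hence $e=\eta$. So $g$ is constant on $(0,\eta]$, and $\eta$ is a corner or equals $T$. Thus $g$ is a staircase or zero. ∎

#### The continuous case

Assume $\iota(0+)=0$. As $|\rho(Y)-\rho(Z)|\le\iota(\max|Y-Z|)$, the function $R$ is continuous in its first two arguments. Let $t\in(0,1]$ be least with $\iota(t)=1$.

A nondecreasing subadditive function $\phi\ge0$ satisfies $\lim_{s\downarrow0}\phi(s)/s=\sup_{s>0}\phi(s)/s$. So we can define
$$A=\lim_{s\downarrow0}\frac{\iota(s)}s\in[1,\infty],\qquad n(c,b)=\lim_{s\downarrow0}\frac{R(sc,b,s)}s,\qquad h(b)=n(0,b),$$
and these limits are suprema. Hence $n$ is lower semicontinuous and nondecreasing. By (1) it is jointly subadditive, and convex in $c$. With the convention $\infty\cdot0=0$,
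$$\max\big(Ac,\,h(b),\,\iota(c+b)\big)\le n(c,b)\le Ac+h(b).$$
Lemma P.1(4) gives $h\le1$. Together with (2) it gives $R(0,t,q)=q$, so $h(t)=1$. Also $h(0)=0$, and $\rho(Z)\le\mathbb Eh(Z)$ for $Z\ge0$ by subadditivity.

For $0\le\lambda<A$ put
$$g_\lambda(b)=\min_{c\ge0}\big(n(c,b)-\lambda c\big).$$
The minimum is attained, and $c$ can be restricted to a compact range independent of $b$. So $g_\lambda$ is lower semicontinuous, nondecreasing and subadditive, with $g_\lambda(0)=0$ and $g_0=h$. In particular it is left-continuous. As a function of $\lambda$, the value $g_\lambda(b)$ is concave and upper semicontinuous, hence continuous on $[0,A)$. Convexity of $n$ in $c$ gives
$$n(c,b)=\sup_{0\le\lambda<A}\big(\lambda c+g_\lambda(b)\big).\tag{6}$$

If $\delta_k\to0$, $u_k\to0$ and $b_k\to b$, then
$$\liminf_k\frac{R(u_k,b_k,\delta_k)-\lambda u_k}{\delta_k}\ge g_\lambda(b).\tag{7}$$
To see this, pass to a subsequence with $u_k/\delta_k\to c$. If $c=\infty$, the quotient tends to $\infty$, because $R(u_k,b_k,\delta_k)\ge\iota(u_k)$ and $\lambda<A$. If $c<\infty$, then $\liminf R(u_k,b_k,\delta_k)/\delta_k\ge n(\xi c,\xi b)$ for every $\xi\in(0,1)$, and we let $\xi\uparrow1$.

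**Lemma P.4.** *For $a>0$ and $0<\delta<1$ there are $c\ge0$ and $b\in(0,a]$ with*
$$R(0,a,\delta)+(1-\delta)\,n(c,b)\le\iota\big((1-\delta)c+b\big).\tag{8}$$

*Proof.* Apply Lemma P.1(3) with $c=0$, $\varepsilon=1-\delta$ and $\tau=1/k$, obtaining $b_k$ and the $u_i$. The sum there is at most $2$, so at most $4\sqrt k$ indices have $u_i>k^{-1/2}$. We may delete these indices on both sides, because $R(u_i,b_k,\varepsilon/k)\ge\iota(u_i)$ and $\iota$ is subadditive. The sum $C_k$ of the remaining $u_i$ is at most $4$.

Pass to a subsequence with $C_k\to C$ and $b_k\to b$. Applying (7) to the worst remaining index for each $k$ gives
$$R(0,a,\delta)+\lambda C+\varepsilon g_\lambda(b)\le\iota(C+b)\qquad(0\le\lambda<A).$$
By (6) this is (8) with $c=C/\varepsilon$. Finally, $b=0$ is impossible, since $R(0,a,\delta)>0$ and $AC\ge\iota(C)$. ∎

For $0<\lambda<A$ let $w_\lambda\in(0,t]$ maximize $\iota(w)-\lambda w$ over $w\ge0$, and put $w_0=t$.

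**Lemma P.5.** *Each $g_\lambda$ is linear or a staircase on $[0,w_\lambda]$.*

*Proof.* We first find $T\ge w_\lambda$ such that

- (a) $\iota(T+x)\le\iota(T)+\lambda x$ for all $x\ge-w_\lambda$;
- (b) $\iota(w)<\iota(T)$ for $w<T$;
- (c) $\iota(T+U)<\iota(T)+\iota(U)$ for $U>0$.

For $\lambda=0$ take $T=t$. For $\lambda>0$, property (a) implies (b). So the numbers $T\ge w_\lambda$ satisfying (a) form a compact subset of $[0,t]$, which contains $w_\lambda$. Take its maximum. If (c) failed for some $U$, then
$$\iota(T+U+x)\le\iota(T+x)+\iota(U)\le\iota(T+U)+\lambda x,$$
so $T+U$ would satisfy (a) as well.

Write $g=g_\lambda$. Let $0<a<b<T$, and let $c_a,c_b$ attain the minima defining $g(a),g(b)$. For small $\delta$ apply Lemma P.2 with $v=T-\delta(c_a+c_b)$ and $\tau=\delta^2$. By (2) and subadditivity,
$$\rho(Z_\delta)\ge\iota(T)-\delta n(c_a,a)-\delta n(c_b,b)=\iota(T)-\lambda(T-v)-\delta\big(g(a)+g(b)\big).$$
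Let $\delta\to0$ along a sequence on which all parameters converge. If $U$ and $V$ are the limits of $u+u'$ and $v'$, then (5) gives
$$\iota(T)+\iota(U)\le\iota(V+U)\le\iota(V)+\iota(U).$$
So $V=T$ by (b), and $U=0$ by (c).

For small $\delta$, property (a) now gives $\iota(v'+u+u')\le\iota(T)-\lambda(T-v)+\lambda u+\lambda u'$. Inserting both estimates into (5), we obtain
$$\big(R(u,p,2\delta)-\lambda u\big)+\big(R(u',p',\delta)-\lambda u'\big)\le\delta\big(g(a)+g(b)\big)+\delta^2.$$
Divide by $\delta$ and use (7). The limits of $p,p'$ satisfy the hypothesis of Lemma P.3 for $a,b$. The case $b=T$ follows by a further limit and lower semicontinuity. ∎

**Proposition P.6.** *If $\iota(0+)=0$, then $\rho=L_t$, or $\rho=S_{N,\eta,\alpha}$ with $\alpha>0$ and parameters as in Definition 3.1.*

*Proof.* If $h$ is linear on $[0,t]$, then $h(b)=\min(b/t,1)$ and $\rho\le L_t$. By (2) with $w=t$ also $\rho\ge L_t$.

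Otherwise $h(b)=\gamma\lceil b/\eta\rceil$ on $[0,t]$, where $\eta\le t$, $N=\lceil t/\eta\rceil$ and $\gamma=1/N$. In particular $(N-1)\eta<t\le N\eta$.

*Step 1: the slope $A$ is finite.* By (8) with $\delta=\frac12$, for each $a>0$ there is $C\le1$ with $\max(AC,\gamma/2)\le\iota(C+a)$. Letting $a\to0$, we find $C_0>0$ with $\iota(C_0)=AC_0$. So $A<\infty$, and we put $\alpha=1/A$. Moreover $w_\lambda\ge C_0$ for all $\lambda$, since $\iota(w)-\lambda w<(A-\lambda)C_0$ for $w<C_0$.

*Step 2: the first step of $g_\lambda$.* For $b>0$,
$$g_\lambda(b)\ge\min_c\big(\max(\gamma,Ac)-\lambda c\big)=\gamma(1-\alpha\lambda)>0.$$
So $g_\lambda$ is a staircase on $[0,w_\lambda]$. Let $0<b'<b\le\eta$, and suppose that $w_\lambda\ge b$ for all $\lambda\in[0,\lambda_1]$. On this interval $g_\lambda(b)/g_\lambda(b')$ is continuous and rational, and it equals $1$ at $\lambda=0$. Hence it is constantly $1$. By (6), it follows that $n(c,b)=:n_0(c)$ is independent of $b$ for $0<b\le b_0:=\min(\eta,C_0)$.

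*Step 3: $n(\alpha\gamma,\eta)\le\gamma$.* Let $0<a\le b_0/2$ with $\iota(2a)<\gamma$. Letting $\delta\to0$ in (8) gives $c$ with $\gamma\le n_0(c)\le\iota(c+a)$. Thus $c>a$, and $c\ge\alpha\gamma-a$. Furthermore
$$n_0(c-a)=n(c-a,2a)\ge\iota(c+a)\ge n_0(c).$$
Being convex and nondecreasing, $n_0$ is constant on $[0,c]$, with value $\gamma$. Letting $a\to0$ gives $n_0(\alpha\gamma)=\gamma$. Hence $g_\lambda(b)=\gamma(1-\alpha\lambda)$ for $0<b\le b_0$.

Now let $0<b<\eta$. Since $\iota(w_\lambda)\ge1-\lambda t$, we have $w_\lambda\to t\ge\eta$ as $\lambda\to0$. By Step 2, $g_\lambda(b)=\gamma(1-\alpha\lambda)$ for small $\lambda>0$. The minimum displayed in Step 2 is attained only at $c=\alpha\gamma$, so $n(\alpha\gamma,b)=\gamma$. Lower semicontinuity gives the claim.

*Step 4: $t\le t':=\alpha+(N-1)\eta$.* Use (8) with $(N-1)\eta<a\le t$. By (1), the right-hand side of (8) is at most $(1-\delta)n(c,b)+\delta h(b)$. So $h(b)\ge R(0,a,\delta)/\delta$, which tends to $h(a)=1$ as $\delta\to0$. Since $h$ has finitely many values on $[0,t]$, we have $h(b)=1$ for small $\delta$.

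Now (8) gives $(1-\delta)c\le\alpha$ and $\iota(\alpha+a)\ge1-\delta$. Let $\delta\to0$, and then $a\downarrow(N-1)\eta$.

*Step 5: identification.* Let $S$ be given by the formula for $S_{N,\eta,\alpha}$. By Step 3 and (1),
$$R(j\alpha\gamma q,\,j\eta,\,q)\le j\gamma q\qquad(1\le j\le N).$$
For $j=N$ we may replace $N\eta$ by any larger number. Indeed, in (4) one can always lower $w$ to $\min(w,t)$, and then (2) shows that $\rho(Z)=\rho(\min(Z,t))$ for two-valued $Z$.

Let $s$ be admissible for $Z\ge0$, and let $E_j=\{H(Z-\alpha s)=j\gamma\}$ have probability $q_j$. Then
$$Z\le\alpha\Big(s-\sum_jj\gamma q_j\Big)+\sum_{j=1}^N\big(j\alpha\gamma q_j+b_j1_{E_j}\big),$$
where $b_j=j\eta$ for $j<N$ and $b_N=\max Z$. Since $\iota(\alpha r)\le r$, subadditivity gives $\rho(Z)\le s$. Hence $\rho\le S$.

For the reverse inequality, note that $H(x)+H((N-1)\eta-x)\le1$. So if $s$ is not admissible for $Z$, then $1-s$ is admissible for $t'-Z$. By (2) and Step 4,
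$$\rho(Z)\ge1-\rho(t'-Z)\ge1-S(t'-Z)\ge S(Z).$$

Finally, $S(r)<1$ for constants $r<t'$, so $t=t'$. The bounds $t\le N\eta$ and $t\le1$ are the required conditions on the parameters. ∎

#### The discontinuous case

**Proposition P.7.** *If $\gamma:=\iota(0+)>0$, then $\rho=S_{N,\eta,0}$ or $\rho=J_\eta$, with parameters as in Definition 3.1.*

*Proof. Step 1: two-valued variables.* In Lemma P.1(3) with $\tau\le1$, at most $2/\gamma$ of the $u_i$ are positive. For these indices, Lemma P.1(4) gives
$$R(u_i,b,\varepsilon/k)\ge\iota(u_i)+R(0,b,\varepsilon/k)-1/k.$$
Moreover $kR(0,b,\varepsilon/k)\ge\varepsilon\iota(b)-1/k$ by (1). Using subadditivity of $\iota$ and letting $k\to\infty$ and $\tau\to0$, we get
$$R(c,a,1-\varepsilon)\le\sup_{0\le b\le a}\big(\iota(c+b)-\varepsilon\iota(b)\big).\tag{9}$$
For $c=0$, this and (2) give $R(0,a,q)=q\,\iota(a)$. Hence $\rho(Z)\le\mathbb E\iota(Z)$ for $Z\ge0$.

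Let $t=\inf\{r\mid\iota(r)=1\}$. If $t=0$, then $\rho(Z)=\Pr(Z>0)=S_{1,1,0}(Z)$. So assume $t>0$.

*Step 2: $\iota$ is a staircase away from its jumps.* In Lemma P.2 we now have
$$\rho(Z_\delta)\ge\iota(v)-\delta\big(\iota(a)+\iota(b)\big).\tag{10}$$
Take $0<a<b\le t<v$ and $\tau=\delta^2$. For small $\delta$, inequality (5) forces $u=u'=0$, since a positive value would contribute at least $\gamma$. It then gives $\iota(v')\to1$ as $\delta\to0$, and
$$2\iota(p)+\iota(p')\le\iota(a)+\iota(b)+\delta.$$
Let $\delta\to0$, then $v\downarrow t$, and finally approximate $a,b$ from below. This shows that $g(x)=\iota(x-)$, with $g(0)=0$, satisfies Lemma P.3 with $T=t$. Thus there is $\eta\le t$ such that $\iota(x)=\gamma\lceil x/\eta\rceil$ for all $x<t$ that are not multiples of $\eta$.

Put $j=\lceil t/\eta\rceil$. Just to the left of $t$ we have $\iota=j\gamma$, so $j\gamma<1$. By subadditivity, $\iota\le j\gamma$ on $[0,j\eta)$. Hence $t=j\eta$, and $1\le(j+1)\gamma$.

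In particular $\iota$ has finitely many values, so (5) and (10) give an exact statement once $\delta$ is small:

> (∗) Let $\iota(v+U)<\iota(v)+\iota(U)$ for all $U>0$, and let $0<a\le b\le v$. Then there are $v'\le v$ and $p,p'\ge0$ with $\iota(v')=\iota(v)$, $p\ge a-(v-v')$, $p+p'\ge b-(v-v')$ and $2\iota(p)+\iota(p')\le\iota(a)+\iota(b)$.

Indeed, for small $\delta$ we get $\iota(v)+\iota(u+u')\le\iota(v'+u+u')$. This forces $u=u'=0$ and $\iota(v')=\iota(v)$. What remains of (5) is the last inequality up to an error $\delta$.

*Step 3: the last jump.* Apply (∗) with $v=b=t+\eta/2$ and $a=3\eta/4$. Then $v'\ge t$, $p>0$, $p+p'\ge v'$ and $2\iota(p)+\iota(p')\le\gamma+1$. Since $\iota(p)+\iota(p')\ge1$, we get $\iota(p)=\gamma$ and $\iota(p')=1-\gamma$. In particular $p\le\eta$.

If $1<(j+1)\gamma$, then $p'\le(j-1)\eta$. This forces $p=\eta$ and $v'=t$, and hence $1=\iota(j\eta)\le j\iota(\eta)=j\gamma$, a contradiction. So $\gamma=1/N$ with $N=j+1\ge2$.

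Thus $\iota=H$ outside the *exceptional points* $\eta,2\eta,\dots,(N-1)\eta$, where $H\le\iota\le H+\gamma$. For given $Z\ge0$ and $w$ slightly above $t$, the variable $w-Z$ avoids these points and $H(w-Z)=1-H(Z)$. By (2),
$$\mathbb EH(Z)\le\rho(Z)\le\mathbb E\iota(Z).\tag{11}$$
If $\iota(\eta)=\gamma$, then $\iota=H$ by subadditivity, so $\rho=S_{N,\eta,0}$. Here $(N-1)\eta<1$ because $\iota(1)=1$. From now on let $\iota(\eta)>\gamma$.

*Step 4: $\iota(\eta)=2\gamma$.* Among the exceptional points at which $\iota-H$ is maximal, let $v$ be the largest. It satisfies the hypothesis of (∗):

- If $v+U$ is not exceptional, then $\iota(v+U)\le H(v)+H(U)<\iota(v)+\iota(U)$.
- If $v+U$ is exceptional, then $\iota-H$ is strictly smaller there than at $v$, and the same inequality follows.

Also, $\iota(v')=\iota(v)$ with $v'\le v$ forces $v'=v$.

Take $a=\eta/2$ and $b=\eta$ in (∗). We get $p\ge\eta/2$, $p+p'\ge\eta$ and $2\iota(p)+\iota(p')\le\gamma+\iota(\eta)$. By subadditivity $\iota(p)=\gamma$, so $p<\eta$ and $p'>0$. Therefore $3\gamma\le\gamma+\iota(\eta)$, as claimed.

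If $N=2$, then $\eta=t\le1$ and $\mathbb E\iota=J_\eta$. Now (11) and (2) with $w=\eta$ give $\rho=J_\eta$.

*Step 5: $N\ge3$ is impossible.* Take $r_{00}=r_{11}=\eta$, $r_{10}=\eta/2$ and $r_{01}=5\eta/2$. Let $\mu,\nu$ be uniform on $\{x_0,x_1\}$ and $\{y_0,y_1\}$. A coupling puts the same mass $m$ on both off-diagonal entries. By (11) its value is at least $\gamma(1+2m)$. By (2) with $w=\eta$ its value is at least $\gamma(2-m)$. Hence $W\ge5\gamma/3$.

We show that $\rho(f_\mu)-\rho(f_\nu)\le3\gamma/2$ for every nonexpansive $f$, contradicting Lemma P.1(2). The diagonal coupling and (11) give $\mathbb EH(f_\mu)-\rho(f_\nu)\le\gamma$. If at most one of $f(x_0),f(x_1)$ is exceptional, then $\rho(f_\mu)\le\mathbb EH(f_\mu)+\gamma/2$ by (11), and we are done. Otherwise, since $d(x_0,x_1)\le3\eta/2$, there are two cases.

- The two values are $i\eta$ and $(i+1)\eta$. Then (9) and Step 4 give $\rho(f_\mu)\le(i+1)\gamma=\mathbb EH(f_\mu)+\gamma/2$.
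- Both values are $i\eta$. Then $\rho(f_\mu)\le(i+1)\gamma$. Moreover $f(y_0)\ge(i-\frac12)\eta$ and $f(y_1)\ge(i-1)\eta$, so $\rho(f_\nu)\ge(i-\frac12)\gamma$. ∎

Propositions P.6 and P.7 prove $2\Rightarrow3$, which completes the proof of Theorem 3.3.

*Proof of Corollary 3.4.* We inspect the three families on constants $r\in[0,1]$. The function $L_t$ is injective only for $t=1$, and $J_\eta$ never is. The function $S_{N,\eta,\alpha}$ has the value $1/N$ for $\alpha/N<r\le\min(1,\alpha/N+\eta)$. So injectivity forces $N=1$ and $\alpha=1$, which is the Ky Fan functional. ∎

### P.2 Final Coalgebra & Behavioral Equivalence

*Proof of Theorem 4.1.* We may assume $\Omega\neq\emptyset$. Let $q\colon(\Omega,d_\theta)\to(Q,e)$ be the quotient map that identifies points at distance $0$. It is nonexpansive and $e$ is a metric, so $e^F$ is a metric.

If $q(x)=q(y)$, then $d_\theta^F(\kappa(x),\kappa(y))=0$. Since $Fq$ is nonexpansive, $Fq(\kappa(x))=Fq(\kappa(y))$. So $Fq\circ\kappa$ factors through $q$, and $Q$ carries a coalgebra structure for which $q$ is a homomorphism. The composite of $q$ with the unique homomorphism $Q\to\Omega$ is the identity, by finality. Hence $q$ is injective. ∎

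*Proof of Theorem 4.3.* If $\overline F$ preserves metrics, then so does $B\times\overline F$, and Theorem 4.1 gives one direction of both parts.

For the other direction, let $X$ be a nonempty metric space with distinct $s_1,s_2\in FX$ at distance $0$. For any injective nonexpansive map $i$ out of $X$, the elements $Fi(s_1)$ and $Fi(s_2)$ are distinct and at distance $0$, because $i$ has a left inverse in $\mathbf{Set}$. The structure map of a final coalgebra is a bijective isometry. So in both parts it suffices to find such a map from $X$ into the final coalgebra.

*Part 1.* Take $B=X$, with final coalgebra $\Omega'\cong X\times F\Omega'$. It is nonempty, since $X\times F1\neq\emptyset$. For fixed $s\in F\Omega'$, the map $i(x)=(x,s)$ is an isometric embedding. The states $(x,Fi(s_1))$ and $(x,Fi(s_2))$ are then distinct and at distance $0$.

*Part 2.* Since $F$ is finitary and $\overline F$ preserves isometries, we may assume that $X$ is finite. If the map $FX\to F1$ is injective, then $s_1,s_2$ come from a one-point subspace of $X$, which embeds into $\Omega$.

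Otherwise $F\Omega\to F1$ is not injective either. As $F$ is finitary, there are a finite nonempty set $Y$ and $s\in FY$ such that $Ff(s)$ is not the same for all $f\colon Y\to\Omega$. Choose $Y$ of minimal size, and fix $y_0\in Y$.

Let $C\subseteq\Omega$ be finite. Choose an injection $Y\setminus\{y_0\}\to\Omega\setminus C$, and for $z\in C$ extend it to $f_z\colon Y\to\Omega$ by $f_z(y_0)=z$. We claim that the elements $Ff_z(s)$ are pairwise distinct. Suppose that $Ff_z(s)=Ff_{z'}(s)$ with $z\ne z'$.

- If $|Y|=1$, composing with arbitrary maps $\Omega\to\Omega$ shows that $Ff(s)$ is independent of $f$, a contradiction.
- If $|Y|\ge2$, choose $r\colon\Omega\to Y$ with $r\circ f_z=\mathrm{id}$ and $r(z')\ne y_0$. Then $s=F(r\circ f_{z'})(s)$ comes from $F(Y\setminus\{y_0\})$, contradicting minimality.

By discounting, the $|C|$ distinct states $\kappa^{-1}(Ff_z(s))$ form a set of diameter at most $c\cdot\operatorname{diam}C$. Start with any set $C$ of size $|X|$ and iterate. Since $\top<\infty$, we reach a set of size $|X|$ whose diameter is below the least positive distance in $X$. Any bijection from $X$ onto this set is nonexpansive. ∎
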